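\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ug}{u_{\gamma}}
\newcommand{\ue}{u_{\rm ext}}

\begin{document}

\title[Continuation after blow-up time via the mass flux]{A short proof of the continuation after blow-up time for the $L^2$-critical gKdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $\partial_tu+(u_{xx}+u^5)_x=0$ and blow up at time $T$ in the stable regime of Martel, Merle and Rapha\"el. Let $\ug$ be the global solution of the saturated equation $\partial_tu+(u_{xx}+u^5-\gamma u|u|^{q-1})_x=0$, $q>5$, with the same initial data. A theorem of Lan states that, as $\gamma\to0$, $\ug$ converges locally in $L^2$ to a weak solution which extends $u$ beyond $T$. Its proof relies on the classification of the saturated flow near the soliton. We give a short proof that needs no description of this flow. Apart from its Cauchy theory, the only properties of the saturated equation we use are the two conservation laws and Kato's weighted $L^2$ identity. The main point is a bound on the leftward mass flux in terms of the conserved energy.
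\end{abstract}

\maketitle

\section{Introduction}
\subsection{Setting of the problem}
This note concerns real-valued solutions of the $L^2$-critical gKdV equation
\begin{equation}\label{CP}\tag{gKdV}
\partial_tu+(u_{xx}+u^5)_x=0,\qquad u(0)=u_0\in H^1(\R).
\end{equation}
Its local well-posedness in $H^1$ is due to Kenig, Ponce and Vega \cite{KPV}. The flow preserves the mass $\int u^2$ and the energy $\frac12\int u_x^2-\frac16\int u^6$. The ground state and its mass are
$$Q(x)=\frac{3^{1/4}}{\cosh^{1/2}(2x)},\qquad M_Q=\int Q^2=\frac{\sqrt3\,\pi}{2}.$$
By the sharp Gagliardo--Nirenberg inequality \cite{N,W},
\begin{equation}\label{GN}
\int f^6\leq 3\bigg(\frac{\int f^2}{M_Q}\bigg)^2\int f_x^2,
\end{equation}
an $H^1$ solution of mass less than $M_Q$ is defined for all $t\in\R$ and stays bounded in $H^1$.

\subsection{Blow-up near the ground state}
Blow-up for masses slightly above $M_Q$ was proved by Merle \cite{M1} and by Martel and Merle \cite{MM2}. Martel, Merle and Rapha\"el \cite{MMR} then classified the solutions with data in%
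\footnote{This is the set of \cite{MMR} and \cite{L1}, whose results are quoted in \cite{L2}. In the arXiv version of \cite{L2}, the norm of $\varepsilon_0$ is printed as the $L^2$ norm. Once the conclusions of Theorem \ref{T1} are known, we only use $\|\varepsilon_0\|_{L^2}<\alpha_0$.}
$$\mathcal{A}_{\alpha_0}=\bigg\{Q+\varepsilon_0\;\Big|\;\|\varepsilon_0\|_{H^1}<\alpha_0,\ \int_{x>0}x^{10}\varepsilon_0^2<1\bigg\}.$$
Here and below $0<\alpha_0\ll\alpha^*\ll1$ are their universal constants, and we may assume $\alpha_0\leq\frac1{50}$. A solution is in the \emph{(Blow up) regime} if its lifespan $T$ is finite and if, on $[0,T)$, its $L^2$ distance to the family $\{\lambda^{-1/2}Q((\cdot-x_0)/\lambda)\}_{\lambda>0,\,x_0\in\R}$ remains less than $\alpha^*$. The following result provides the profile $u^*$ in terms of which the continuation is defined.

\begin{theorem}[{Part of Theorem 1.1(ii) in \cite{MMR}}]\label{T1}
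Let $u_0\in\mathcal{A}_{\alpha_0}$ generate a solution $u$ in the (Blow up) regime. There are $u^*\in H^1$ and functions $\lambda(t)\to0^+$, $x(t)\to+\infty$ such that
\begin{equation}\label{profile}
u(t)-\frac{1}{\lambda^{1/2}(t)}Q\bigg(\frac{\cdot-x(t)}{\lambda(t)}\bigg)\to u^*\quad\text{in }L^2,\text{ as }t\to T.
\end{equation}
Moreover,
\begin{equation}\label{tail}
\int_{x>R}(u^*)^2=O(R^{-2})\quad\text{as }R\to+\infty.
\end{equation}
\end{theorem}

\subsection{The saturated equation}
For $q>5$ and $0<\gamma\leq1$, let $\ug$ be the solution of
\begin{equation}\label{CPG}\tag{gKdV\textsubscript{$\gamma$}}
\partial_tu+(u_{xx}+u^5-\gamma u|u|^{q-1})_x=0,\qquad u(0)=u_0.
\end{equation}
This problem is also locally well posed in $H^1$ (see \cite{KPV} and \cite[Section 1.1]{L1}). It preserves the mass $M_0=\int u_0^2$ and the energy
$$E^\gamma(u)=\frac12\int u_x^2-\frac16\int u^6+\frac{\gamma}{q+1}\int|u|^{q+1}.$$
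Note that $E^\gamma(u_0)\leq E^1(u_0)$. Since $\frac16s^6-\frac{\gamma}{q+1}|s|^{q+1}\leq C_q\gamma^{-4/(q-5)}s^2$, we get $\|\partial_x\ug(t)\|_{L^2}^2\leq C(u_0,q)\gamma^{-4/(q-5)}$. Thus $\ug$ is global, and the inequality $\|f\|_{L^\infty}^2\leq\|f\|_{L^2}\|f_x\|_{L^2}$ yields
\begin{equation}\label{Linf}
\gamma\|\ug(t)\|_{L^\infty}^{q-5}\leq C(u_0,q)\quad\text{for all }t\geq0.
\end{equation}

\subsection{Main result}
The limit of saturated solutions after the blow-up time was studied by Merle \cite{M2} for the critical Schr\"odinger equation. For \eqref{CP}, the limit was identified by Lan. We give a new proof of his theorem.

\begin{theorem}[Lan \cite{L2}]\label{MT}
Let $u$, $T$ and $u^*$ be as in Theorem \ref{T1}, and let $q>5$. Let $v$ be the global solution of \eqref{CP} with $v(T)=u^*$, and put
$$\ue(t)=u(t)\quad\text{for }0\leq t<T,\qquad \ue(t)=v(t)\quad\text{for }t\geq T.$$
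\begin{enumerate}
\item For any $T_0>T$ and $R>0$, the function $\ue$ lies in $\mathcal{C}([0,T_0],L^2(|x|<R))$, and $\ug\to\ue$ in this space as $\gamma\to0$.
\item For any $z\in C_0^\infty(\R\times\R)$ and $t\geq0$,
\begin{equation}\label{weak}
\int\ue(t)z(t)-\int u_0z(0)=\int_0^t\!\!\int\Big(\ue\,(\partial_tz+\partial_x^3z)+\ue^5\,\partial_xz\Big)\,dx\,ds,
\end{equation}
and the integrals converge absolutely.
\end{enumerate}
\end{theorem}

\noindent{\it Comments on Theorem \ref{MT}:}

{\it 1. The earlier proof.} The proof in \cite{L2}, the only one we know of, decomposes $\ug$ into a modulated bubble and a remainder. It controls both for all times through the classification of the saturated flow in \cite{L1}, with its refined profiles, modulation equations and energy--virial functionals. It then applies the critical perturbation theory of \cite{KKSV} to the remainder. We use none of these tools. Both proofs start from \cite{MMR}, from which we take only Theorem \ref{T1}, a statement about $\gamma=0$ and $t<T$.

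{\it 2. Idea of the proof.} Just before time $T$, a mass close to $M_Q$ lies far to the right, and we must show that it does not come back. We prove that the leftward mass flux across a long interval is bounded above in terms of the energy in two situations: when no unit interval carries more mass than $M_Q$, and when those that do lie inside the long interval and exceed $M_Q$ only slightly. In the remaining situation a mass $M_Q$ is still to the right of the long interval, which is what we want. This gives a local smoothing estimate for $\ug$ on $[0,L]$ with a constant \emph{independent of $L$}. Gronwall's lemma for a weighted $L^2$ norm of $\ug-v$ then finishes the proof.

{\it 3. Scope.} Our $\alpha_0$ does not depend on $q$, whereas the classification in \cite{L1} requires $\alpha_0\ll\alpha^*(q)$. On the other hand, \cite{L1,L2} also describe the bubble after time $T$. They show for instance that $\|\ug(t)\|_{H^1}\to\infty$ for $t\geq T$. Such information is not part of Theorem \ref{MT}, and we do not recover it.

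{\it 4. Origin of the tools.} The weighted $L^2$ identity and local smoothing are due to Kato \cite{K}. Their use in a region of small mass is the almost monotonicity argument of Martel and Merle \cite{MM1,M1}. Lemma \ref{LGN} is a version with sharp constant of a weighted inequality used in \cite{OT,M1}. Its proof is the classical completion of the square for Wirtinger's inequality \cite{HLP}, with the cumulative mass as variable. The comparison of $\ug$ with $v$ is a weak--strong stability argument in the spirit of \cite{D}. One-sided weights were used to prove uniqueness for KdV-type equations in \cite{KF,GT}.

\subsection{Notation}
Integrals without a domain are taken over $x\in\R$, and $x_+=\max(x,0)$. We write $A\lesssim B$ for $A\leq CB$. A \emph{weight} is a smooth nonnegative function of $x$ which is bounded together with each of its derivatives. A \emph{unit interval} is an open interval of length one. For a smooth bounded function $g$ and $f\in H^1$, we define the leftward mass flux
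$$\Phi_g(f)=\int\Big(3f_x^2-\frac53f^6+\frac{2q\gamma}{q+1}|f|^{q+1}\Big)g.$$

\section{Weighted estimates for the perturbed and unperturbed equations}\label{S2}

\subsection{A consequence of the Cauchy theory}
We recall two facts from \cite{KPV}; see also \cite[Section 1 and Lemma 2.1]{KKSV}. On a compact time interval $J$ in their lifespan, solutions of \eqref{CP} belong to $L^5_xL^{10}_t$. Moreover, if $\partial_tw+w_{xxx}+F_x=0$ on $J$ and $t_0\in J$, then
\begin{equation}\label{lin}
\|w\|_{L^5_xL^{10}_t}+\|w_x\|_{L^\infty_xL^2_t}\lesssim\|w(t_0)\|_{L^2}+\|F\|_{L^1_xL^2_t},
\end{equation}
with an absolute constant. The following consequence is standard.

\begin{lemma}\label{Lip}
If $\bar u\in\mathcal{C}(J,H^1)$ solves \eqref{CP} on a compact interval $J$, then $\bar u_x\in L^6(J,L^\infty)$.
\end{lemma}
\begin{proof}
After cutting $J$ into finitely many pieces, we may assume that $\|\bar u\|_{L^5_xL^{10}_t}$ is small. The difference quotient $w=(\bar u(t,x+h)-\bar u(t,x))/h$ satisfies \eqref{lin} with $\|F\|_{L^1_xL^2_t}\lesssim\|\bar u\|^4_{L^5_xL^{10}_t}\|w\|_{L^5_xL^{10}_t}$, and this term can be absorbed. Hence
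$$\int_J\|w\|_{L^\infty}^6\,dt\leq6\int_J\!\int|w|^5|w_x|\leq6\|w\|^5_{L^5_xL^{10}_t}\|w_x\|_{L^\infty_xL^2_t}\lesssim\|\bar u_x(t_0)\|_{L^2}^6.$$
Let $h\to0$ and use Fatou's lemma.
\end{proof}

\subsection{Kato's identity}
\begin{lemma}\label{LK}
Let $a$ be a weight. Then
\begin{equation}\label{K1}
\frac{d}{dt}\int\ug^2a=-\Phi_{a'}(\ug)+\int\ug^2a'''.
\end{equation}
If $\bar u\in\mathcal{C}(J,H^1)$ solves \eqref{CP} and $w=\ug-\bar u$, then
\begin{equation}\label{K2}
\begin{aligned}
\frac{d}{dt}\int w^2a\leq&-\int\Big(3w_x^2-\frac53w^6+\frac{2q\gamma}{q+1}|\ug|^{q+1}\Big)a'+\int w^2a'''\\
&+C\int(w^2+|w|^5)\big(|\bar u_x|a+|a'|\big)\\
&+2\gamma\int|\ug|^q|(\bar ua)_x|,
\end{aligned}
\end{equation}
where $C$ depends only on $\sup|\bar u|$.
\end{lemma}
\begin{proof}
If $w\in\mathcal{C}(J,H^1)$, $F\in\mathcal{C}(J,L^2)$ and $\partial_tw+w_{xxx}+F_x=0$, then
$$\frac{d}{dt}\int w^2a=-3\int w_x^2a'+\int w^2a'''+2\int F\,(wa)_x.$$
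Indeed, one mollifies $w$ and $F$ in $x$, integrates by parts, and passes to the limit in the time-integrated identity. For $w=\ug$ this gives \eqref{K1}, because $\int f|f|^{p-1}(fa)_x=\frac{p}{p+1}\int|f|^{p+1}a'$ for $p=5$ and $p=q$.

For $w=\ug-\bar u$ we have $F=\sum_{k=1}^5\binom5k\bar u^{5-k}w^k-\gamma\ug|\ug|^{q-1}$, and
\begin{align*}
\int\bar u^{5-k}w^k(wa)_x&=\frac1{k+1}\int w^{k+1}\big(k\bar u^{5-k}a'-(\bar u^{5-k})_x\,a\big),\\
\int\ug|\ug|^{q-1}(wa)_x&=\frac q{q+1}\int|\ug|^{q+1}a'-\int\ug|\ug|^{q-1}(\bar ua)_x.
\end{align*}
The term $k=5$ contributes $\frac53\int w^6a'$. The terms $1\leq k\leq4$ are bounded by the second line of \eqref{K2}.
\end{proof}

\subsection{Control of the mass flux by the energy}
We first localize \eqref{GN} without changing its constant.

\begin{lemma}\label{LGN}
Let $f\in H^1$, let $\theta$ be a weight vanishing outside a (possibly unbounded) interval $I$, and let $m=\int_If^2$. Then
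\begin{equation}\label{GN1}
\int\theta^2f^6\leq3\Big(\frac m{M_Q}\Big)^2\int\Big(\theta f_x+\frac12\theta'f\Big)^2.
\end{equation}
In particular,
\begin{equation}\label{GN2}
\int\theta^2f^6\leq\int\theta^2f_x^2+\int(\theta')^2f^2\qquad\text{if }m\leq M_Q/3.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $m>0$. For $0<k<\pi/m$, the function
$$p(x)=\frac k2\tan\bigg(k\int_{I\cap(-\infty,x)}f^2-\frac{km}2\bigg)$$
is bounded and Lipschitz, and $p'=(\frac{k^2}2+2p^2)f^2$ on $I$. Put $A=\theta f_x+\frac12\theta'f$, so that $(\theta^2f^4)_x=4\theta f^3A$. Integrating the cross term by parts, we find
$$0\leq\int(A+p\theta f^3)^2=\int A^2-\frac12\int p'\theta^2f^4+\int p^2\theta^2f^6=\int A^2-\frac{k^2}4\int\theta^2f^6.$$
Let $k\to\pi/m$ and recall that $4/\pi^2=3/M_Q^2$.
\end{proof}

The next lemma is the key estimate.

\begin{lemma}[Flux bound]\label{LF}
Let $g\leq1$ be a weight and $f\in H^1$. Assume that every unit interval $I$ with $\int_If^2>M_Q$ satisfies
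\begin{equation}\label{heavy}
g=1\text{ on }I\qquad\text{and}\qquad\int_If^2\leq M_Q\sqrt{\frac{q-3}{q-5}}.
\end{equation}
Then
$$\Phi_g(f)\leq2qE^\gamma(f)+C\int f^2,$$
where $C$ depends only on $q$, $\|g'\|_{L^\infty}$ and $\|g''\|_{L^\infty}$.
\end{lemma}
\begin{proof}
Since $g\leq1$, the terms containing $\gamma$ have a favorable sign, and
\begin{equation}\label{F1}
\Phi_g(f)-2qE^\gamma(f)\leq\frac13\int(q-5g)f^6-\int(q-3g)f_x^2.
\end{equation}
Fix $\zeta\in C_0^\infty((-\frac12,\frac12))$ with $\zeta\geq0$ and $\int\zeta^2=1$. For $y\in\R$, let
$$I_y=(y-\tfrac12,y+\tfrac12),\qquad m_y=\int_{I_y}f^2,\qquad\theta_y(x)=\sqrt{q-3g(x)}\;\zeta(x-y).$$
On $I_y$ we have $(q-5g)m_y^2\leq(q-3g)M_Q^2$. This is clear if $m_y\leq M_Q$, and follows from \eqref{heavy} otherwise. Therefore \eqref{GN1} gives
$$\frac13\int(q-5g)\zeta^2(x-y)f^6\,dx\leq\int\Big(\theta_yf_x+\frac12\theta_y'f\Big)^2dx,$$
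the case $m_y=0$ being trivial. We integrate in $y$, using that for each $x$
$$\int\theta_y^2\,dy=q-3g,\qquad\int\theta_y\theta_y'\,dy=-\frac32g',\qquad\int(\theta_y')^2\,dy\leq C.$$
The right-hand side of \eqref{F1} is thus at most
\[-\frac32\int g'ff_x+C\int f^2=\frac34\int g''f^2+C\int f^2.\qedhere\]
\end{proof}

\section{Continuation after blow-up time}\label{S3}
We now prove Theorem \ref{MT}. Fix $T_0>T$. Unless stated otherwise, constants may depend on $u_0$, $q$ and $T_0$, but not on $\gamma$, $t$, $R$, or the parameters $L$ and $\tau$ introduced below.

The bubble in \eqref{profile} has mass $M_Q$ and tends to zero in $L^2(x<X)$ for every $X\in\R$. Hence Theorem \ref{T1} and $\alpha_0\leq\frac1{50}$ imply
\begin{gather}
u(t)\to u^*\text{ in }L^2(x<X)\text{ as }t\to T,\quad\text{for every }X\in\R,\label{H1}\\
\mu:=\int(u^*)^2=M_0-M_Q\leq\frac{M_Q}{25},\qquad\int x_+(u^*)^2<\infty.\label{H2}
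\end{gather}
We use nothing else about the blow-up. Since $\mu<M_Q$, the solution $v$ is defined for all $t\in\R$ and is bounded in $H^1$.

Fix a nondecreasing weight $\sigma$ and a nonincreasing weight $\chi$ with
$$\sigma(x)=\begin{cases}e^{x/2},&x\leq-1,\\1,&x\geq0,\end{cases}\qquad\chi(x)=\begin{cases}1,&x\leq\frac12,\\0,&x\geq1.\end{cases}$$
For $\ell\geq0$, set
$$\theta_\ell(x)=\sigma(x)\chi(x-\ell),\qquad g_\ell=\theta_\ell^2,\qquad G_\ell(x)=\int_x^{+\infty}g_\ell.$$
The derivatives of $\theta_\ell$ and $g_\ell$ are bounded uniformly in $\ell$. We have $g_\ell\leq1$, $g_\ell=1$ on $[0,\ell]$, $g_\ell=G_\ell=0$ on $[\ell+1,+\infty)$, and
\begin{equation}\label{G}
(\ell-x_+)_+\leq G_\ell(x)\leq(\ell-x_+)_++3.
\end{equation}

\begin{proposition}\label{P}
\leavevmode
\begin{enumerate}
\item For each $\tau\in[0,T)$,
\begin{equation}\label{P1}
\ug\to u\quad\text{in }\mathcal{C}([0,\tau],L^2),\text{ as }\gamma\to0.
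\end{equation}
\item There is $L_0\geq20$ with the following property. Suppose that $L\geq L_0$, $\tau\in[0,T)$ and $\gamma\in(0,1]$ satisfy
\begin{equation}\label{close}
\|\ug(\tau)-u^*\|_{L^2(x<2L+1)}+\|v(\tau)-u^*\|_{L^2}\leq\frac1L.
\end{equation}
Then, with $D(t)=\int\big((\partial_x\ug)^2+\ug^6+\gamma|\ug|^{q+1}\big)g_L$, we have
\begin{equation}\label{P2}
\sup_{t\in[\tau,T_0]}\int_{x<L+2}\ug^2(t)\leq\frac{M_Q}9,\qquad\int_\tau^{T_0}D(t)\,dt\lesssim1.
\end{equation}
\item Let $\kappa=\min\big(1,\frac1{3(q-5)}\big)$. Under the assumptions of (2), for $0<R\leq L/2$,
\begin{equation}\label{P3}
\sup_{t\in[\tau,T_0]}\|\ug(t)-v(t)\|^2_{L^2(|x|<R)}\lesssim e^R\Big(\frac1L+\gamma^\kappa\Big).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent{\bf Step 1. Proof of \eqref{P1}.}
In this step, constants may depend on $\tau$. Let $w=\ug-u$, so that $w(0)=0$. As long as $t\leq\tau$ and $\int w^2\leq M_Q/10$, conservation of energy and \eqref{GN} give
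$$3\int(\partial_x\ug)^2\leq C+\int\ug^6\leq C+32\int w^6\leq C+\int w_x^2\leq C+2\int(\partial_x\ug)^2.$$
So $\ug$ and $w$ are bounded in $H^1$, and \eqref{K2} with $a=1$, $\bar u=u$ yields
$$\frac d{dt}\int w^2\leq C\|u_x\|_{L^\infty}\int w^2+C\gamma.$$
By Lemma \ref{Lip} and Gronwall's lemma, $\int w^2\leq C\gamma$. For small $\gamma$, this bound holds on all of $[0,\tau]$ by continuity.

\medskip
\noindent{\bf Step 2. Proof of \eqref{P2}.}
For $\ell\in\{L,2L\}$, let $N_\ell(t)=\int\ug^2(t)G_\ell$. By \eqref{K1},
\begin{equation}\label{N1}
N_\ell'=\Phi_{g_\ell}(\ug)+O(1).
\end{equation}
By \eqref{G}, we have $G_\ell\leq2L+3$ and $|G_\ell-\ell|\leq x_++3$. Thus \eqref{close} and \eqref{H2} give
\begin{equation}\label{N2}
|N_\ell(\tau)-\mu\ell|\leq\frac{2L+3}L\,2\sqrt{M_0}+\int(x_++3)(u^*)^2\lesssim1.
\end{equation}
Since $2\mu<M_Q/10$, we have $N_{2L}(\tau)<M_QL/10$ if $L_0$ is large. Let $T_1\in(\tau,T_0]$ be maximal such that $N_{2L}\leq M_QL/10$ on $[\tau,T_1]$. For $x<L+2$ we have $G_{2L}\geq L-2\geq\frac9{10}L$, so
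\begin{equation}\label{small}
\int_{x<L+2}\ug^2(t)\leq\frac{M_Q}9\qquad\text{for }t\in[\tau,T_1].
\end{equation}
We derive two bounds on $[\tau,T_1]$.

\smallskip
\emph{Lower bound for $N_L$.} By \eqref{small}, we may apply \eqref{GN2} with $\theta=\theta_L$. It gives $\int((\partial_x\ug)^2-\ug^6)g_L\geq-C$, and hence
$$\Phi_{g_L}(\ug)\geq\frac13D+2\int\big((\partial_x\ug)^2-\ug^6\big)g_L\geq\frac13D-C.$$
Using \eqref{N1} and \eqref{N2}, we obtain
\begin{equation}\label{lower}
N_L(t)\geq\mu L-C+\frac13\int_\tau^tD(s)\,ds.
\end{equation}
In particular $\int_{x<L+1}\ug^2\geq N_L/(L+3)\geq\mu-C/L$. As the total mass is $M_Q+\mu$, it follows for large $L_0$ that
\begin{equation}\label{right}
\int_{x>L+1}\ug^2(t)\leq M_Q+\frac CL\leq M_Q\sqrt{\frac{q-3}{q-5}}.
\end{equation}

\smallskip
\emph{Upper bound for $N_{2L}$.} Consider a time $t\in[\tau,T_1]$ at which
\begin{equation}\label{above}
N_{2L}(t)>2\mu L+7M_0.
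\end{equation}
We check that Lemma \ref{LF} applies to $f=\ug(t)$ and $g=g_{2L}$. Let $I$ be a unit interval with $\int_If^2>M_Q$. By \eqref{small}, $I\subset(L+1,+\infty)$, so \eqref{right} gives the second condition in \eqref{heavy}. Suppose that $I\not\subset[0,2L]$. Then $I\subset(2L-1,+\infty)$, where $G_{2L}\leq4$. The mass outside $I$ is less than $\mu$, and therefore
$$N_{2L}(t)\leq(2L+3)\mu+4M_0,$$
contrary to \eqref{above}. Thus $g_{2L}=1$ on $I$, as required.

Lemma \ref{LF}, the conservation laws and \eqref{N1} now show that $N_{2L}'(t)\leq C$ whenever \eqref{above} holds. Consequently, on $[\tau,T_1]$,
\begin{equation}\label{upper}
N_{2L}(t)\leq\max\big(N_{2L}(\tau),\,2\mu L+7M_0\big)+CT_0\leq2\mu L+C.
\end{equation}

\smallskip
For large $L_0$, the right-hand side of \eqref{upper} is less than $M_QL/10$. Hence $T_1=T_0$, and \eqref{small} is the first bound in \eqref{P2}. By \eqref{G} we have $G_L\leq\frac12G_{2L}+3$, so \eqref{upper} gives $N_L(T_0)\leq\mu L+C$. When we compare this with \eqref{lower}, the terms $\mu L$ cancel and the second bound follows.

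\medskip
\noindent{\bf Step 3. Proof of \eqref{P3}.}
On $[\tau,T_0]$ we apply \eqref{K2} with $\bar u=v$, $w=\ug-v$ and
$$a(x)=\chi\Big(\frac xL\Big)\int_{-\infty}^xg_0.$$
This weight equals $e^x$ for $x\leq-1$, is comparable to $1$ on $[-1,L/2]$, and vanishes for $x\geq L$. Since $g_0$ vanishes for $x\geq1$, we have
\begin{gather*}
a'=g_0-r\quad\text{with}\quad0\leq r\lesssim L^{-1}\mathbf{1}_{[0,L]},\qquad|a'''|\lesssim a+L^{-1},\\
g_0+(\theta_0')^2\lesssim a,\qquad a\lesssim g_0\text{ on }(-\infty,0],\qquad a+|a'|\lesssim g_L.
\end{gather*}
Set
$$Y(t)=\int w^2(t)\,a,\qquad V(t)=1+\|v_x(t)\|_{L^\infty}.$$
Then $V\in L^6(0,T_0)$ by Lemma \ref{Lip}. Since $\|w\|_{L^2}+\|v\|_{H^1}\lesssim1$, we also have
\begin{equation}\label{sup}
\|w\|^4_{L^\infty(0,L)}\lesssim\|w\|^2_{L^2(0,L)}\|w\|^2_{H^1(0,L)}\lesssim\|w\|^2_{H^1(0,L)}\lesssim1+D.
\end{equation}
We bound the three lines of \eqref{K2} in turn.

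\smallskip
\emph{First line.} We insert $a'=g_0-r$ and drop the two nonpositive terms containing $w^6r$ and $|\ug|^{q+1}g_0$. This line is then at most
$$-\int\Big(3w_x^2-\frac53w^6\Big)g_0+CY+\frac CL(1+D).$$

\emph{Second line.} We have $|v_x|a+|a'|\leq CVa+r$. By \eqref{sup}, the contribution of $r$ is at most $C(1+D)/L$. The quadratic term with weight $Va$ contributes $CVY$. For the quintic term, Young's inequality and \eqref{sup} give
\begin{align*}
CV\int_{x<0}|w|^5a&\leq\int w^6g_0+CV^4Y,\\
CV\int_{x>0}|w|^5a&\leq CV\|w\|^3_{L^\infty(0,L)}Y\leq C(V^4+D)Y.
\end{align*}

\emph{Third line.} We have $|(va)_x|\lesssim Vg_L$. By \eqref{Linf} and the choice of $\kappa$,
$$\gamma|\ug|^q\lesssim|\ug|^5\big(\gamma|\ug|^{q-5}\big)^\kappa\leq\gamma^\kappa\big(\ug^2+|\ug|^{16/3}\big).$$
Young's inequality gives $V|\ug|^{16/3}\leq\ug^6+V^6\ug^2$, so this line is at most $C\gamma^\kappa(V^6+D)$.

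\smallskip
Adding the three bounds, we get
$$Y'\leq-\int\Big(3w_x^2-\frac83w^6\Big)g_0+C(V^6+D)\Big(Y+\frac1L+\gamma^\kappa\Big).$$
By \eqref{P2} and \eqref{H2}, $\int_{x<1}w^2\leq(\frac13+\frac15)^2M_Q<M_Q/3$. Hence \eqref{GN2} with $\theta=\theta_0$ bounds the first term on the right by $CY$. Moreover, $\int_\tau^{T_0}(V^6+D)\,dt\lesssim1$ by \eqref{P2}, and $Y(\tau)\lesssim L^{-2}$ by \eqref{close}. Gronwall's lemma yields $Y\lesssim L^{-1}+\gamma^\kappa$ on $[\tau,T_0]$. Since $a\gtrsim e^{-R}$ on $[-R,R]$, this proves \eqref{P3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
The continuity of $\ue$ with values in $L^2(|x|<R)$ follows from \eqref{H1} and $v(T)=u^*$. Let $L\geq\max(L_0,2R)$. By \eqref{H1} and the continuity of $v$, we can choose $\tau\in[0,T)$ such that
\begin{equation}\label{tau}
\|u(t)-u^*\|_{L^2(x<2L+1)}+\|v(t)-u^*\|_{L^2}\leq\frac1{2L}\qquad\text{for all }t\in[\tau,T).
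\end{equation}
By \eqref{P1}, condition \eqref{close} holds for all small enough $\gamma$. We use \eqref{P1} on $[0,\tau]$ and \eqref{P3} on $[\tau,T_0]$. On the latter interval, $\|v-\ue\|_{L^2(|x|<R)}\leq\frac1{2L}$ by \eqref{tau}. Therefore
$$\limsup_{\gamma\to0}\sup_{t\in[0,T_0]}\|\ug(t)-\ue(t)\|^2_{L^2(|x|<R)}\lesssim\frac{e^R}L.$$
Letting $L\to+\infty$ proves (1).

For (2), take $R$ such that $z$ vanishes for $|x|\geq R$, and fix $L$ and $\tau$ as above. By \eqref{P1}, $\ug\to u$ almost everywhere on $[\tau,T)\times\R$ along some sequence $\gamma\to0$. Fatou's lemma and \eqref{P2} give $\int_\tau^T\!\int u^6g_L<\infty$. Since $u$ is bounded on $[0,\tau]\times\R$ and $v$ is bounded, the integrals in \eqref{weak} converge absolutely.

For $t<T$, \eqref{weak} holds because $u$ solves \eqref{CP}. It extends to $t=T$ by \eqref{H1} and dominated convergence. For $t>T$, we add the same identity for $v$ on $[T,t]$. The terms at time $T$ cancel because $v(T)=u^*$, and \eqref{weak} follows.
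\end{proof}

\end{document}
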